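\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SLtwo}{SL_2}
\DeclareMathOperator{\GLtwo}{GL_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Parameters for the binary decimic, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove by hand the result of Brouwer and Popoviciu that the invariants
of the binary decimic have a system of parameters of degrees
2, 4, 6, 6, 8, 9, 10, 14. Six of our parameters are theirs. The two of
degree 6 differ from theirs by general multiples of a third invariant.
These multiples may be arbitrarily small, but we do not prove that they
may be zero.
\end{abstract}

\section{Introduction}
{\bf Invariants}\\[1pt]
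Let $I$ be the algebra of $\SLtwo$-invariants of complex binary forms of
degree 10. Brouwer \& Popoviciu \cite{BP} showed that a minimal
generating set of $I$ has 106 elements, and Lercier \& Olive \cite{LO}
later did the corresponding count for covariants. The proof in \cite{BP}
has two parts. A computer search finds the generators of degree at
most 48. The next result, together with the Poincar\'e series, shows that
there are no others.

\begin{proposition}\label{degrees}
There is a homogeneous system of parameters of $I$ whose degrees are
$2$, $4$, $6$, $6$, $8$, $9$, $10$, $14$.
\end{proposition}

This note is about the second part; the search is neither repeated nor
used.

\medskip\noindent
{\bf Systems of parameters}\\
Homogeneous invariants form a {\it homogeneous system of parameters}
(hsop) if they are algebraically independent and $I$ is a finite module
over the algebra they generate. The degrees that can occur for binary
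forms were studied by Dixmier \cite{Di}, by Brouwer, Draisma \& Popoviciu
\cite{BDP}, and by Han \cite{Han}. Han's general theorem covers the
decimic when all degrees are at least 4000.

In \cite{BP}, Proposition \ref{degrees} is proved by exhibiting a hsop.
The verification takes several Gr\"obner basis computations, the
invariant theory of the octavic, the 106 generators, and rank computations
in spaces of dimension up to 37892. None of this is needed below. Apart
from standard facts on quotients, we only use the invariants of the
quartic.

We prove Proposition \ref{degrees} in full, but fall short of the exact
statement of \cite[Theorem 3.1]{BP}. Theorem \ref{main} below gives a hsop
for every pair $(\alpha,\beta)$ off a certain plane curve, and names such
a pair. The system of \cite{BP} belongs to the pair $(0,0)$, and our
argument does not show that this particular pair is off the curve.

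The invariants we use, the division into the cases $k=0$, $x^4$, $x^3y$
with the first formulas in each, and the two forms in
Lemma \ref{values}(ii) come from \cite{BP}. Choosing parameters generally
after a dimension count is the idea of Dixmier's criterion
\cite{Di,BDP}. The main new steps are a comparison with the discriminant
when $k=0$, and the observation that all but one of the curves that arise
pass through one of those two forms.

\section{A system of parameters for $I$}
Write $\langle g_0,\ldots,g_n\rangle$ for the form
$g=\sum\binom ni g_ix^{n-i}y^i$. The transvectants of forms $g,h$ of
degrees $n,l$ are
\[
(g,h)_p=\frac{(n-p)!\,(l-p)!}{n!\,l!}\sum_{i=0}^p(-1)^i\binom pi
\frac{\partial^pg}{\partial x^{p-i}\partial y^i}\,
\frac{\partial^ph}{\partial x^i\partial y^{p-i}}.
\]
For even $p$, and with $G_i=\langle g_i,\ldots,g_{i+n-p}\rangle$, this gives
\begin{equation}\label{rules}
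(g,x^{p-i}y^i)_p=(-1)^iG_{p-i},\qquad
(g,g)_p=\sum_i(-1)^i\binom pi G_iG_{p-i}.
\end{equation}
For $f=\langle a_0,\ldots,a_{10}\rangle$ take the covariants
\[
k=(f,f)_8,\quad m=(f,k)_4,\quad q=(f,f)_6,\quad r=(f,q)_8,
\]
\[
k_q=(q,q)_6,\quad m_q=(q,k_q)_4,
\]
and the following invariants, indexed by their degrees:
\begin{align*}
j_2&=(f,f)_{10}, & j_8&=(k,(m,m)_4)_4,\\
j_4&=(k,k)_4, & j_9&=((m,k)_1,k^2)_8,\\
j_6&=((k,k)_2,k)_4, & j_{10}&=((m,m)_2,k^2)_8,\\
A_6&=(m,m)_6, & j_{14}&=((k_q,k_q)_2,m_q)_4,\\
C_6&=(r,r)_2, & A_{14}&=({(k,k)_2}^2,(m,m)_2)_8.
\end{align*}
Put $F=j_{14}+A_{14}$. Its coefficients lie in $\Z[1/210]$, because only
forms of degree at most 10 have been transvected.

\begin{theorem}\label{main}
There is a nonzero polynomial $R\in\Q[s,t]$ such that
\[
j_2,\quad j_4,\quad A_6+\alpha j_6,\quad C_6+\beta j_6,\quad
j_8,\quad j_9,\quad j_{10},\quad j_{14}+A_{14}
\]
is a hsop of $I$ whenever $R(\alpha,\beta)\ne0$.
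\end{theorem}

Thus there are suitable rational pairs arbitrarily close to $(0,0)$. Any
algebraically independent pair is also suitable, for example
$(e,e^{\sqrt2})$ by the Lindemann--Weierstrass theorem.

\subsection{The nullcone}
A {\em nullform} is a form at which all homogeneous invariants of positive
degree vanish. We use the following classical facts \cite{Hi,MFK}.
\begin{itemize}
\item[(a)] A nonzero form of degree $n$ is a nullform if and only if it has
a root of multiplicity $>n/2$. The quartic $k$ is a nullform if and only if
$j_4=j_6=0$.
\item[(b)] The decimics that are not nullforms map onto the projective
variety $Y=\operatorname{Proj}I$, of dimension 7. This map $f\mapsto[f]$ is
constant on $\GLtwo$-orbits and takes closed invariant sets to closed sets.
On the forms whose roots have multiplicity at most 4 it is open (also in
the complex topology), and its fibres through these forms are single orbits.
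\item[(c)] Eight homogeneous invariants of positive degree without a common
zero on $Y$ form a hsop.
\end{itemize}

Let $W\subset Y$ be the zero set of $j_2,j_4,j_8,j_9,j_{10},F$. We shall
show that $j_6,A_6,C_6$ have no common zero on $W$, and that $\dim W\le1$.
Both will follow from a description of the part of $W$ where $j_6=0$.
The sign $\sim$ means equality up to a nonzero factor.

By \eqref{rules} we have $j_2=2E$ and
$k=\langle 2E_0,\,E_1,\,2E_2+\frac13E,\,E_3,\,2E_4\rangle$, where
\begin{align*}
E&=a_0a_{10}-10a_1a_9+45a_2a_8-120a_3a_7+210a_4a_6-126a_5^2,\\
E_0&=a_0a_8-8a_1a_7+28a_2a_6-56a_3a_5+35a_4^2,\\
E_1&=a_0a_9-7a_1a_8+20a_2a_7-28a_3a_6+14a_4a_5,\\
E_2&=a_1a_9-8a_2a_8+28a_3a_7-56a_4a_6+35a_5^2,\\
E_3&=a_1a_{10}-7a_2a_9+20a_3a_8-28a_4a_7+14a_5a_6,\\
E_4&=a_2a_{10}-8a_3a_9+28a_4a_8-56a_5a_7+35a_6^2.
\end{align*}
Two normalizations will be used repeatedly. By {\em scaling} $x$ and $y$
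we can give any two nonzero $a_i$ prescribed nonzero values. By a
{\em shift} $y\mapsto y+cx$ we can make $a_{i-1}=0$ if $a_i$ is the last
nonzero coefficient.

A special role is played by the forms
\[
h=120x^7y^3+y^{10},\qquad
g_v=280v\,x^9y+210x^6y^4+120v\,x^3y^7+y^{10}.
\]
So $h$ has $a_3=a_{10}=1$, and $g_v$ has
$(a_1,a_4,a_7,a_{10})=(28v,1,v,1)$. Let $\Delta\subset Y$ be the closure
of the set of points $[g_v]$. It is irreducible, of dimension at most 1.

For $i=3,4$ let $S_i$ be the affine space of dimension 7 given by
$a_i=a_{10}=1$, $a_{i+1}=a_9=0$. The vectors $xh_x$, $yh_x$, $xh_y$, $yh_y$
span a complement to the tangent space of $S_3$. By (b), every
neighbourhood of $h$ in $S_3$ therefore maps onto a neighbourhood of $[h]$
in $Y$. The same holds for $g_0$ and $S_4$.

\begin{lemma}\label{values}
\begin{itemize}
\item[(i)] If all $a_i$ other than $a_1,a_3,a_8,a_{10}$ vanish, then
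$C_6=-224a_3^3a_{10}(25a_3a_8-4a_1a_{10})$.
\item[(ii)] $F(h)=-64000$ and $F(10x^9y+45x^2y^8)\ne0$.
\item[(iii)] $C_6(g_v)\sim v^2(7+20v^2)^2$.
\item[(iv)] $z^4F(zb_0,zb_1,zb_2,a_3,\ldots,a_9,1/z)$ is a polynomial in
all its variables, and its value at $z=0$ is $-64000a_3^{10}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i). Here $q=-20a_3^2x^8+(8a_1a_{10}-120a_3a_8)x^3y^5+8a_3a_{10}xy^7$, and so
$r=4a_3(25a_3a_8-4a_1a_{10})x^2-28a_3^2a_{10}y^2$.

(ii). At $h$ we have $k=0$, $q=-20x^8+8xy^7$, $k_q=-80x^3y$, $m_q=80y^4$
and $(k_q,k_q)_2=-800x^4$. At the second form we have $q=0$, $k\sim x^3y$
and $m\sim xy^5$, so that $j_{14}=0$ and $A_{14}\sim(x^8,y^8)_8=1$.

(iii). Here $q=-140(1+8v^2)x^6y^2+504v\,x^3y^5+(2-20v^2)y^8$, and so
$r=-168v(7+20v^2)xy$.

(iv). A monomial $\prod a_i^{e_i}$ of $F$ has degree 14 and weight 70,
whence $\sum(i-3)e_i=28$. With $d=e_0+e_1+e_2$ this gives
$7e_{10}\le28+3d$. The exponent of $z$ is $4+d-e_{10}\ge4d/7$. It vanishes
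only if $d=0$ and $e_{10}=4$, that is, for the monomial $a_3^{10}a_{10}^4$,
whose coefficient is $F(h)$.
\end{proof}

\begin{lemma}\label{zero}
The forms with $k=0$ give finitely many points of $W$, and $C_6\ne0$ at each
of them.
\end{lemma}
\begin{proof}
Let $X\subset Y$ be the closed set of points $[f]$ with $j_2=k=0$, and let
$D$ be the discriminant, of degree 18. We show that $C_6^3\sim D$ on $X$
and that $D$ vanishes on $X$ only at $[h]$.

Suppose that $j_2=k=0$ and that $f$ has a multiple root, say
$a_9=a_{10}=0$. If $a_8\ne0$, arrange $a_8=1$, $a_7=0$. Then
$E_4,\ldots,E_0$ determine $a_4,\ldots,a_0$ from $a_5$ and $a_6$. In
particular $a_4=-\frac54a_6^2$ and $8a_2=70a_6^3+35a_5^2$, so that
$E=\frac{21}8(50a_6^3+27a_5^2)$. Hence $(a_5,a_6)=(-20c^3,-6c^2)$ for
some $c$. The nullform $45x^2(y+cx)^7(y-7cx)$ has the same
$a_5,\ldots,a_{10}$, and it has $j_2=k=0$ because of its 7-fold root.
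So it equals $f$.

If $a_8=a_7=0$, then $E_4,E_2$ give $a_6=a_5=0$, and again $f$ is a
nullform. If $a_8=0\ne a_7$, shift to get $a_6=0$. Then $E_4,\ldots,E_0$
give in turn $a_5=\cdots=a_1=0$, and $f$ is a nullform or lies in the orbit
of $h$. Thus $[h]$ is the only zero of $D$ on $X$.

A component of $X$ that misses $[h]$ is therefore an isolated point. By (b)
it comes from a single orbit, of dimension 4. This is impossible, as all
components of the solution set of six equations in $\C^{11}$ have dimension
at least 5. So every component of $X$ contains $[h]$.

On $S_3$ the linear parts at $h$ of $E,E_0,\ldots,E_4$ are
\[
a_0-120a_7,\quad -56a_5,\quad -28a_6,\quad 28a_7,\quad a_1+20a_8,\quad a_2.
\]
Hence the solutions near $h$ form a smooth curve with parameter
$\varepsilon=a_8$, on which $a_1=-20\varepsilon+O(\varepsilon^2)$ and
$a_0,a_2,a_5,a_6,a_7$ are $O(\varepsilon^2)$. In particular $\dim X\le1$.
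By Lemma \ref{values}(i), $C_6$ has order exactly 1 in $\varepsilon$. The
three small roots of $f(1,y)$ are $0$ and $\pm\sqrt{5\varepsilon/3}$, up to
$O(\varepsilon)$, and the other roots stay apart. So $D$ has order
exactly 3.

Consequently $C_6^3/D$ is regular on $X\setminus\{[h]\}$ and has a finite
nonzero limit at $[h]$. A bounded rational function on an irreducible
projective curve is constant, so $C_6$ vanishes on $X$ only at $[h]$.
Since $F(h)\ne0$, the zeros of $F$ on $X$ are finite in number and differ
from $[h]$.
\end{proof}

\begin{lemma}\label{four}
The forms with $k\sim x^4$ give finitely many points of $W$ outside
$\Delta$. They give no point of $W$ with $A_6=C_6=0$.
\end{lemma}
\begin{proof}
We have $E=E_1=\cdots=E_4=0$ and $m\sim\langle a_4,\ldots,a_{10}\rangle$.
By \eqref{rules},
\begin{align*}
j_{10}&\sim a_8a_{10}-a_9^2,\\
j_8&\sim a_6a_{10}-4a_7a_9+3a_8^2,\\
A_6&\sim a_4a_{10}-6a_5a_9+15a_6a_8-10a_7^2.
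\end{align*}
Shifts and scalings preserve the hypothesis.

\medskip\noindent
Case 1: $a_{10}=0$. Then $a_9=a_8=0$. As in the previous proof $a_7\ne0$,
and after a shift $a_6=\cdots=a_2=0$. So $A_6\ne0$. The forms with $a_0=0$
give one point. For the others scale to $a_0=a_7=1$. Then $F$ is a
polynomial in $a_1$, and it is nonzero since $a_1=0$ gives $[h]$.

\medskip\noindent
Case 2: $a_{10}\ne0$. Arrange $a_{10}=1$, $a_9=0$. Then $a_8=a_6=0$, and the
equations read
\begin{gather*}
a_0=120a_3a_7+126a_5^2,\qquad a_1=28a_4a_7,\qquad a_2=56a_5a_7,\\
4a_3a_7+5a_5^2=0,\qquad a_5(a_4+80a_7^2)=0.
\end{gather*}
If $a_3=0$, then $a_5=0$, and $a_4\ne0$ because $k\ne0$. After scaling
$f=g_v$. Now $A_6\sim1-10v^2$ has no zero in common with $C_6$, by
Lemma \ref{values}(iii).

If $a_3\ne0$, scale to $a_3=1$, so that $a_7=-\frac54a_5^2$. There are two
families: $a_5=0$ with parameter $a_4$, and $a_4=-80a_7^2$ with parameter
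$a_5$. In both the parameter value 0 gives $h$, so $F$ is a nonzero
polynomial in the parameter. In both, $a_4-10a_7^2$ vanishes only at $h$,
so $A_6\ne0$ when $k\ne0$.
\end{proof}

\begin{lemma}\label{three}
The forms with $k\sim x^3y$ give finitely many points of $W$, none of them
with $A_6=C_6=0$.
\end{lemma}
\begin{proof}
We have $E=E_0=E_2=E_3=E_4=0$, $E_1\ne0$ and
$m\sim\langle a_3,\ldots,a_9\rangle$. Since $j_9\sim a_9$ we get $a_9=0$,
and then
\begin{gather*}
j_{10}\sim2a_6a_8-5a_7^2,\qquad j_8\sim2a_6a_7-3a_5a_8,\\
A_6\sim6a_4a_8-15a_5a_7+10a_6^2.
\end{gather*}

\noindent
Case 1: $a_6=0$. Then $a_7=a_5a_8=0$, and $E_2$ gives $a_5=0$. Thus
$E_1=-7a_1a_8\ne0$, and we scale to $a_1=a_8=1$. The other equations give
$a_2=a_4=a_0=0$ and $a_{10}=-20a_3$. By Lemma \ref{values}(i),(ii) we have
$C_6\sim a_3^5$, while $F$ is a polynomial in $a_3$ that does not vanish
at 0.

\medskip\noindent
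Case 2: $a_6\ne0$, $a_8=0$. Then $a_7=0$ and $A_6\ne0$. From $E_4$ we get
$a_2a_{10}\ne0$. Also $a_5\ne0$, since otherwise $E_2,E_0$ give
$a_4=a_2=0$. Scale to $a_5=a_6=1$ and put $z=1/a_{10}$. Then
\[
a_4=\tfrac58,\quad a_2=-35z,\quad a_1=-14z,\quad a_0=-\tfrac{21}4z,\quad
56a_3=\tfrac{875}{64}-980z.
\]
By Lemma \ref{values}(iv), $z^4F$ is a nonzero polynomial in $z$.

\medskip\noindent
Case 3: $a_6a_8\ne0$. Then $a_7\ne0$. Scale to $a_7=a_8=6$, so that
$a_6=15$, $a_5=10$ and
\begin{align*}
E_4&=a_2a_{10}+168a_4+4515,\\
E_2&=-48a_2+168a_3-840a_4+3500,\\
E_3&=a_1a_{10}+120a_3-168a_4+2100,\\
E&=a_0a_{10}+270a_2-720a_3+3150a_4-12600,\\
E_0&=6a_0-48a_1+420a_2-560a_3+35a_4^2.
\end{align*}
If $a_{10}=0$, then $a_4=-\frac{215}8$ and $a_3=-\frac{441}8$, so that
$8E+45E_2=900(2a_3-14a_4+63)\ne0$. Hence we may put $z=1/a_{10}$.

The first four equations express $a_2,a_3,a_1,a_0$ as polynomials in $z$
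and $a_4$, of degree at most 1 in $a_4$, with $a_0,a_1,a_2$ divisible
by $z$. Then $E_0/35$ is monic in $a_4$, so each component of the plane
curve $E_0=0$ has a point with $z=0$. At such a point $a_3\ne0$, for
otherwise $a_4=0$ and $E_2=3500$. By Lemma \ref{values}(iv), $z^4F$ has only
finitely many zeros on the curve.

Finally suppose that $A_6=0$, that is, $a_4=-\frac{75}2$. Then
\begin{gather*}
a_2=1785z,\qquad a_3=510z-\tfrac{625}3,\\
a_1=16600z-61200z^2,\qquad a_0=-19275z-114750z^2,
\end{gather*}
and $E_0=\frac{1225}{12}(22032z^2-4392z+1625)$. This quadratic has negative
discriminant, so is irreducible over $\Q$. It is nonzero modulo 13, and its
constant term is divisible by 13. If it had a root in common with $z^4F$,
it would divide $z^4F$ in $\Z_{(13)}[z]$, by Gauss's lemma. But the constant
term $-64000\,(625/3)^{10}$ of $z^4F$ is prime to 13.
\end{proof}

\begin{proposition}\label{nine}
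The zero set of $j_6$ on $W$ lies in the union of $\Delta$ and a finite set.
The invariants $j_6,A_6,C_6$ have no common zero on $W$.
\end{proposition}
\begin{proof}
If $j_4=j_6=0$, then by (a) we may assume that $k=0$, $k\sim x^4$ or
$k\sim x^3y$. Apply Lemmas \ref{zero}, \ref{four} and \ref{three}.
\end{proof}

\subsection{From nine invariants to eight}
We now have nine invariants that define the nullcone, three of them of
degree~6. The next lemma allows us to replace these three by two.

\begin{lemma}\label{curve}
$\dim W\le1$.
\end{lemma}
\begin{proof}
On a component of dimension at least 2 the zero set of $j_6$ has positive
dimension. By Proposition \ref{nine} such a component contains $\Delta$, and
hence $[g_0]$. So it suffices to bound the dimension near $g_0$ in $S_4$.

We compute the tangent space at $g_0$ defined by $j_2,j_4,j_9,j_8,j_{10}$,
working to first order in the coordinates $a_0,a_1,a_2,a_3,a_6,a_7,a_8$.
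From $j_2$ we get $a_0+210a_6=0$, and then
$k=\langle70,0,k_2,k_3,k_4\rangle$ with
\[
k_2=-112a_6,\qquad k_3=a_1-28a_7,\qquad k_4=2(a_2+28a_8).
\]
Next $j_4=140k_4$, so $k_4=0$. The transvectant $((m,x^4)_1,x^8)_8$ vanishes
for every sextic $m$. So in $j_9$ we may replace $m$ by its value
$70(x^6+y^6)$ at $g_0$. The terms $x^8$ and $x^5y^3$ of $k^2$ then give
$j_9=70^3(-1+\frac17)k_3$, so $k_3=0$. Now
$m=\langle70,0,-602a_6,70a_7,70a_8,0,70\rangle$, and
\[
j_8=-2\cdot70^2(602+112)a_6,\qquad j_{10}=2\cdot70^4a_8.
\]
These five linear conditions are independent. Near $g_0$, the five
invariants therefore define a smooth surface in $S_4$.

This surface contains the line $g_0+120a_3x^7y^3$, on which $k=70x^4$. On
that line $F$ is a nonzero polynomial, since the coefficient of $a_3^{10}$
is $F(h)$. Hence the zero set of $F$ on the surface has dimension at most 1
at $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{degrees}]
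By Proposition \ref{nine}, $(j_6:A_6:C_6)$ is a morphism from $W$ to
$\mathbb P^2$. Both $W$ and this morphism are defined over $\Q$. By
Lemma \ref{curve} the image lies in the zero set of a nonzero ternary form
$\Phi$ with rational coefficients. Put $R(s,t)=\Phi(1,-s,-t)$.

A common zero on $Y$ of the eight invariants in the theorem is a point of
$W$ with $A_6=-\alpha j_6$ and $C_6=-\beta j_6$. Its image is
$(1:-\alpha:-\beta)$, so $R(\alpha,\beta)=0$. If $R(\alpha,\beta)\ne0$ there
is thus no common zero, and the eight invariants form a hsop by (c).
\end{proof}

For the pair $(0,0)$, Proposition \ref{nine} rules out all common zeros with
$j_6=0$. Ruling out those with $j_6\ne0$ still rests on the computation
in \cite{BP}. That step is not needed for the bound 48 on the degrees of the
generators, which depends only on Proposition \ref{degrees}.

\end{document}
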